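\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\mR}{\mathcal R}
\newcommand{\mH}{\mathcal H}
\newcommand{\RH}{\mathcal{RH}}
\newcommand{\mB}{\mathcal B}
\newcommand{\mL}{\mathcal L}
\newcommand{\mV}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\title[Sharp decay of the relative R\'enyi entropy]{Sharp decay of the relative R\'enyi entropy for nonlinear diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal rate at which solutions of $v_t=\Delta v^p$ in $\R^n$ approach, in relative R\'enyi entropy, the Barenblatt profile with their own second moment. The result covers every dimension, every $p>n/(n+2)$ and all centered data with finite entropy and second moment. We also find the optimal rate under each higher moment assumption. For $p\ne1$ we show that the faster rates, up to the limit set by the linearized equation and with one endpoint excepted, hold if and only if the initial datum satisfies an explicit tail condition. Neither compact support nor a pointwise bound by a Barenblatt profile is required.
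\end{abstract}

\maketitle

{\small\noindent{\bf AMS subject classification.} 35K55, 35K65, 35K67, 35B40.}

\section{Introduction}

We consider nonnegative solutions of the Cauchy problem
\begin{equation}\label{eq}
\frac{\partial v}{\partial t}=\Delta v^p\quad(x\in\R^n,\ t>0),\qquad v(\cdot,0)=v_0,
\end{equation}
with $n\ge1$ and $p>\bar p=n/(n+2)$. Put $\lambda=2+n(p-1)$. The Barenblatt solution of unit mass is $\mB(x,t)=L_*^{-n}B(x/L_*)$, where
\[
L_*=(\lambda t)^{1/\lambda},\qquad pB^{p-1}=A_+,\qquad A(y)=A_0+\frac{1-p}2|y|^2,
\]
and $B$ is the standard Gaussian when $p=1$. The moments of $B$ are finite exactly below the order
\[
N=\frac2{1-p}-n\quad(p<1),\qquad N=\infty\quad(p\ge1),
\]
so that $p>\bar p$ means $N>2$.

For a probability density $f$, let $E(f)=\int|x|^2f$, and let $B_f$ be the dilation of $B$ with unit mass and second moment $E(f)$. The R\'enyi entropy and the relative R\'enyi entropy are
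\[
\mR_p(f)=\frac1{1-p}\log\int f^p,\qquad \RH_p(f)=\mR_p(B_f)-\mR_p(f)\ge0,
\]
with Shannon's entropy at $p=1$. We call $v_0$ \emph{admissible} if it is a probability density with zero mean, finite second moment $E_0$ and finite $\RH_p(v_0)$. We write $E(t)=E(v(t))$, a quantity which grows like $t^{2/\lambda}$.

The main theorem of Carrillo and Toscani \cite{CT} is the estimate
\begin{equation}\label{CT}
\RH_p(v(t))\le-\frac n2\log\Big[1-\big(1-e^{-\frac2n\RH_p(v_0)}\big)\frac{E_0}{E(t)}\Big]\le\RH_p(v_0)\frac{E_0}{E(t)}.
\end{equation}
It is stated for $p>\bar p$. Its proof, however, rests on a Gagliardo--Nirenberg inequality that fails for $p<1-1/n$, as Dolbeault and Toscani observed \cite{DT2}. This leaves two questions: what replaces \eqref{CT} in the whole range, and which data converge faster?

The answers involve the spectral gap $\Lambda$ of the linearized equation once mass, translations and dilations have been removed. Let $p_c=(n+4)/(n+6)$ for $n\ge2$, and $p_c=3/5$ for $n=1$. Then
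\begin{equation}\label{Lambda}
\Lambda=\begin{cases}
(1-p)(N+2)^2/8,& \bar p<p\le p_c,\\
\min\{2,\ 4-2(n+2)(1-p)\},& p>p_c,\ n\ge2,\\
3p,& p>p_c,\ n=1.
\end{cases}
\end{equation}
We shall prove (Theorem \ref{main}) that, for every $p>\bar p$ and every admissible datum,
\begin{equation}\label{res1}
\RH_p(v(t))\le C(n,p)\,\RH_p(v_0)\Big(\frac{E_0}{E(t)}\Big)^{\min\{1,\Lambda\}}.
\end{equation}
Next, for $2\le k<N$ set $m_k=\int|x|^kv_0$ and
\[
\gamma(k)=\frac k2\,\frac{N-2}{N-k}\quad(p<1),\qquad\gamma(k)=\frac k2\quad(p\ge1).
\]
Then
\begin{equation}\label{res2}
\RH_p(v(t))\le C(n,p,k)\,\frac{E_0^\gamma\,\RH_p(v_0)+m_k^{2\gamma/k}}{E(t)^\gamma},\qquad\gamma=\min\{\gamma(k),\Lambda\}.
\end{equation}
The exponents in \eqref{res1} and \eqref{res2} are optimal for all $n$, $p$ and $k$ (Theorem \ref{opt}). Finally, if $p\ne1$ and $1<\gamma(k)<\Lambda$, then
\begin{equation}\label{res3}
\RH_p(v(t))=O\big(E(t)^{-\gamma(k)}\big)\quad\Longleftrightarrow\quad\int_{|x|>r}v_0\,dx=O(r^{-k}),
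\end{equation}
and the endpoint $\gamma(k)=\Lambda>1$ is included when $p>p_c$. For example, for the porous medium equation in dimension $n\ge2$, the rate $E^{-1}$ of \eqref{CT} becomes $E^{-2}$ precisely when the initial mass outside the ball of radius $r$ is $O(r^{-4})$.

Let us compare this with earlier work. The rate $E^{-1}$ for $p\ge1-1/n$ goes back, for the Newman--Ralston entropy, to \cite{CT0,DD,Ot}. Rates for smaller $p$ were obtained in \cite{CV,KM}. For fast diffusion, the spectrum computed by Denzler and McCann \cite{DM} was turned into improved rates in \cite{BBDGV,BDGV,DKM,BDNS}, for solutions whose ratio to a Barenblatt solution is bounded. Bonforte and Simonov \cite{BS} showed that this boundedness is equivalent to $\int_{|x|>r}v_0=O(r^{-N})$. Each of the conditions in \eqref{res2} and \eqref{res3} is strictly weaker.

The closest result is \cite[Theorem 1]{DT1}, where Dolbeault and Toscani identify the exponent $\Lambda$ for $p<1$, $n\ge2$, by matching second moments. That theorem is stated for all data with finite second moment, but its proof uses the boundedness just mentioned. Our results supply a proof without this assumption when $\Lambda\le1$. When $\Lambda>1$ they show that a finite second moment is not enough, and they give the order of the moment which is needed.

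For $p>1$, Seis computed the spectrum \cite{Se1} and obtained higher order asymptotics for compactly supported data whose pressure is Lipschitz-close to the Barenblatt pressure \cite{Se2}; see also \cite{KKV} for compactly supported data. We are not aware of an entropy rate better than $E^{-1}$ in several dimensions under moment assumptions alone. Rates in the weaker $\dot H^{-1}$ distance are studied in \cite{AT}. The equivalence \eqref{res3} is analogous to Ibragimov's characterization of the rates in the central limit theorem \cite{Ib}.

We use the scaling by the second moment of \cite{CT} and, as in \cite{BBDGV,DT1}, we compare the entropy and its production with their linearizations. For general data this comparison fails on part of the space. The main point is that the entropy carried by that part is governed by one function $\Omega$ of the initial tail, which also bounds the entropy from below. At the free boundary, a nonlinear Hardy inequality takes the place of regularity theory.

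Section \ref{sec:FP} introduces the scaled equation and its linearization. Section \ref{sec:lin} treats the heat equation, where the splitting into bulk and tail is elementary. The function $\Omega$ is studied in Section \ref{sec:tail}, and the entropy production in Section \ref{sec:prod}. The main results are proved in Section \ref{sec:nl}.

\section{The scaled equation and its linearization}\label{sec:FP}

In this section $p\ne1$. We write $P(s)=\frac p{p-1}s^{p-1}$ and, when $p<1$,
\[
a=\frac1{1-p},\qquad \sigma=\frac nN=\frac2\lambda-1,\qquad\text{so that } N=a\lambda=2a-n.
\]
We use freely the basic theory of \eqref{eq} \cite{V1,V2,DGV}. This includes comparison, Kato's inequality, conservation of mass and mean, the bound $v\le Ct^{-n/\lambda}$, interior H\"older estimates for bounded solutions, smoothness where $v>0$ (everywhere if $p<1$), and the identities
\[
E'=2n\int v^p,\qquad\frac d{dt}\int v^p=(1-p)\int v|\nabla P(v)|^2 .
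\]
Three further results are needed. The first is V\'azquez's concentration comparison \cite{V1}: $\int(v(t)-s)_+\le\int(\mB(t)-s)_+$ for all $s\ge0$. The masses being equal, integration against $s^{p-2}ds$ gives
\begin{equation}\label{conc}
\mR_p(v(t))\ge\mR_p(\mB(t)).
\end{equation}
The other two concern $p<1$. They are the Aronson--B\'enilan inequality $\Delta P(v)\ge-n/(\lambda t)$ \cite{AB}, and the Herrero--Pierre estimate \cite{HP}, valid for any nonnegative solution $W$ with integrable datum $W_0$:
\begin{equation}\label{HP}
W(x,t)\le Ct^{-n/\lambda}\Big(\int_{|x'-x|<r}W_0\,dx'\Big)^{2/\lambda}+C\Big(\frac t{r^2}\Big)^a,\qquad r>0.
\end{equation}

Let $\beta=\int B^p$, so that $E(B)=n\beta$. Our results are invariant under $v\mapsto r^nv(rx,r^\lambda t)$, and we normalize $E_0=n\beta$. Constants, thresholds implicit in ``for large $\tau$'', and $o(\cdot)$ terms depend only on $n$, $p$ and the parameters fixed in each statement, never on $v_0$. The symbol $\asymp$ denotes two-sided bounds with such constants. Put
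\[
L=\sqrt{E(t)/E_0}=e^\tau,\qquad v(x,t)=L^{-n}u(x/L,\tau).
\]
Up to a constant factor in time, $u$ solves the Fokker--Planck equation of \cite{CT}:
\begin{equation}\label{FP}
\partial_\tau u=\kappa\Delta u^p+\nabla\cdot(yu),\qquad\kappa=\frac\beta{\int u^p},\qquad\frac{dt}{d\tau}=\kappa L^\lambda .
\end{equation}
Moreover $\int\phi\,(u-B)=0$ for all $\phi$ in $\mV=\operatorname{span}\{1,y_1,\dots,y_n,|y|^2\}$. Define
\[
q=\frac A{p-1},\qquad\psi=P(u)-q,\qquad h=\int_B^u(P(s)-q)\,ds=\frac{u^p-B^p}{p-1}-q(u-B)\ge0,
\]
\[
F=\int h=\frac1{p-1}\int(u^p-B^p),\qquad I=\int u|\nabla\psi|^2=\int u|\nabla P(u)+y|^2 .
\]
Then $\RH_p(v)=\frac1{p-1}\log(1+(p-1)F/\beta)$. Hence $\min\{F,1\}\le C\RH_p(v)$, and $F\asymp\RH_p(v)$ when either is small. If $p<1$, then $F\le\beta\RH_p(v)$.

From \eqref{FP} we get $F'=-\kappa\int u|\nabla P(u)|^2+n\int u^p$. Since $n\int u^p=-\int u\,y\cdot\nabla P(u)$, the Cauchy--Schwarz inequality shows that $F$ and $\RH_p(v)$ are nonincreasing. Expanding the square in $I$ gives
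\begin{equation}\label{dF}
F'=-\kappa I+n\beta(\kappa-1)^2/\kappa .
\end{equation}

\begin{lemma}\label{first}
One has $L_*\le L$. There is $\eta_0>0$ such that, for large $\tau$,
\[
L/L_*-1+F+\|u-B\|_\infty\le Ce^{-\eta_0\tau},\qquad F'\le-(1-CF)I+CF^2.
\]
\end{lemma}

\begin{proof}
By \eqref{conc}, $0\le\RH_p(v)\le n\log(L/L_*)$. If $p<1$, then $\kappa\ge1$, and \eqref{FP} gives $L^\lambda\le1+L_*^\lambda$. If $p>1$, then $\int v^p\le\int\mB^p$, and integrating $E'$ gives $L^2\le1+L_*^2$. This bounds $L/L_*-1$ and $F$. For large $\tau$ the functions $u$ are therefore uniformly bounded and uniformly H\"older continuous, and $h\ge c|u-B|^{\max\{2,p\}}$. Thus $\|u-B\|_\infty$ is bounded by a constant times a positive power of $F$. The last claim follows from \eqref{dF} and $\kappa=1+O(F)$.
\end{proof}

The linearized operator is $\mL=-A\Delta+y\cdot\nabla$. On $\{B>0\}$ it equals $-\omega^{-1}\nabla\cdot(B\nabla\,\cdot\,)$, where $\omega=B/A=1/P'(B)$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\{B>0\},\omega)$, and let $\Pi$ be the orthogonal projection onto $\mV$. The next lemma restates known spectral results.

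\begin{lemma}[\cite{DM,BDGV,DT1,Se1}]\label{spec}
For $f\in L^2(\omega)\cap H^1_{\rm loc}(\{B>0\})$,
\begin{equation}\label{gap1}
\int B|\nabla f|^2\ge\Lambda\big(\|f\|^2-\|\Pi f\|^2\big).
\end{equation}
If $p>p_c$, there are $\Lambda'>\Lambda$ and finitely many orthonormal polynomials $Q_i\perp\mV$ with $\mL Q_i=\Lambda Q_i$, of degree at most $d$, where $2\le d<(N+2)/2$, such that
\begin{equation}\label{gap2}
\int B|\nabla f|^2\ge\Lambda'\Big(\|f\|^2-\|\Pi f\|^2-\sum_i\langle f,Q_i\rangle^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
The polynomial eigenfunctions of $\mL$ have as leading term $|y|^{2j}$ times a homogeneous harmonic polynomial of degree $l$, with $l\le1$ if $n=1$. Their eigenvalues are
\[
\lambda_{lj}=l+2j+(p-1)j(2j+2l+n-2).
\]
The space $\mV$ accounts for $(l,j)=(0,0),(1,0),(0,1)$.

For $p<1$, the essential spectrum starts at $(1-p)(N+2)^2/8$, and the eigenvalues are the $\lambda_{lj}$ with $l+2j<(N+2)/2$; see \cite[Section 3]{DT1}. On $\mV^\perp$ the bottom of the spectrum is the essential threshold if $p\le p_c$. If $p>p_c$ it is the isolated eigenvalue $\min\{\lambda_{20},\lambda_{02}\}$ for $n\ge2$, and $\lambda_{11}$ for $n=1$. This is \eqref{Lambda}. Cut-off functions with $|\nabla\chi|^2\le C/A$ show that every $f$ as above with finite left-hand side lies in the form domain.

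For $p>1$, the operator $\mL$ is symmetric on polynomials and does not raise their degree. So $L^2(\omega)$ has an orthonormal basis of polynomial eigenfunctions $Q$. The lowest eigenvalue on $\mV^\perp$ is $\lambda_{20}=2$ for $n\ge2$, and $\lambda_{11}=3p$ for $n=1$. We have $\int B\nabla f\cdot\nabla Q=\langle f,\mL Q\rangle$, because a cut-off at $q\asymp\delta$ produces an error $O(\int_{0<q<\delta}|f|\omega)$. Bessel's inequality for the orthogonal family $\nabla Q$ in $L^2(B)$ gives both claims.
\end{proof}

If $p\le p_c$, then $2<N\le6$, so that $12N>(N+2)^2$. In other words,
\begin{equation}\label{3l}
3\lambda>2\Lambda\qquad\text{for }p\le p_c .
\end{equation}

We shall need pointwise bounds on $h$. For $p<1$ put $g=u/B-1$. Then $\psi=aA(1-(1+g)^{p-1})$ and $h=aAB\int_0^g(1-(1+s)^{p-1})\,ds$, whence
\begin{equation}\label{hfd}
h\asymp AB\min\{g^2,|g|\},\qquad|u-B|\le C\big(h/A+\sqrt{h\omega}\big).
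\end{equation}
For $p>1$ write $q=(R^2-|y|^2)/2$. Where $q\le0$, we have $h=u^p/(p-1)+|q|u$. Where $q>0$, homogeneity gives $h\asymp(u-B)\psi\asymp\max\{u,B\}^{p-2}(u-B)^2$. Hence, as long as $u\le C$,
\begin{equation}\label{hpm}
u\psi^2\le C(P(u)+|q|)h,\qquad(u-B)^2\le C\varpi h,\qquad\varpi=1+|q|^{\frac{2-p}{p-1}}\in L^1_{\rm loc}(\R^n).
\end{equation}

Finally, for a test function $\phi$, equation \eqref{FP} and $u^p-B^p=A(u-B)+(p-1)h$ give
\begin{equation}\label{weak}
\frac d{d\tau}\int\phi(u-B)=\int(\partial_\tau\phi-\mL\phi)(u-B)+\int\big[(p-1)h+(\kappa-1)u^p\big]\Delta\phi .
\end{equation}
The moments $\int Q_iu$ may be undefined, so we truncate them. Fix a smooth cut-off $\chi$, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. For $p>p_c$ let $z=(z_i)$, where
\[
z_i=\int Q_i(y)\chi(y/\rho)(u-B)\,dy,\qquad\rho=2R\ \ (p>1),\qquad\rho=e^{\eta_0\tau/(2d)}\ \ (p<1).
\]

\begin{lemma}\label{modes}
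Let $p>p_c$. There is $\eta_1>0$ such that, for large $\tau$,
\[
|z|\le C\sqrt F,\qquad|z'+\Lambda z|\le Ce^{-\eta_1\tau}\sqrt F.
\]
If $p>1$, then $|z'+\Lambda z|\le CF$ for all $\tau>0$.
\end{lemma}

\begin{proof}
Take $\phi=Q_i\chi(\cdot/\rho)$ in \eqref{weak}. The function $\partial_\tau\phi-\mL\phi+\Lambda\phi$ is $O(\rho^d)$ and is supported in $\rho\le|y|\le2\rho$. Also $|\Delta\phi|\le C\rho^{d-2}$ and $|\kappa-1|\int u^p=|p-1|F$. Thus
\[
|z'+\Lambda z|\le C\rho^{d-2}F+C\rho^d\int_{\rho\le|y|\le2\rho}|u-B|.
\]
For $p>1$ the right-hand side is at most $CF$, and \eqref{hpm} bounds $z$. For $p<1$, \eqref{hfd} gives
\[
|z'+\Lambda z|\le C\rho^{d-2}F+C\rho^{d-(N+2)/2}\sqrt F,\qquad|z|\le C\rho^{d-2}F+C\sqrt F .
\]
We conclude by Lemma \ref{first}.
\end{proof}

\section{Sharp decay in the linear case}\label{sec:lin}

Let $p=1$, so that $\Lambda=2$ for $n\ge2$ and $\Lambda=3$ for $n=1$. For data with Gaussian tails, rates determined by the first unmatched moment are known \cite{CNW}. We give a short argument which uses moments only.

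Let $M_s$ be the centered Gaussian density with covariance $s\,\mathrm{Id}$, and let $\mH(\cdot|\cdot)$ be the relative Shannon entropy. Let $X$ have density $v_0$, and put $Y=X/\sqrt{2t}$. Then $f=\EE M_1(\cdot-Y)$ is a dilation of $v(t)$, and
\[
H:=\RH_1(v(t))=\min_{s>0}\mH(f|M_s).
\]
We claim that $H\le C\alpha$, where $\alpha=\EE|Y|^k$ and $2\le k\le2\Lambda$. Convexity gives $H\le\frac12\EE|Y|^2\le\frac12\alpha^{2/k}$, so we may assume that $\alpha$ is small. Let $Y_1$ be $Y$ conditioned on $|Y|\le1$, let $f_1=\EE M_1(\cdot-Y_1)$, and let $s=\EE|Y_1|^2/n\le1/2$. By convexity, and since $M_{1+s}\ge cM_1$,
\[
H\le\mH(f_1|M_{1+s})+C\,\EE\big[|Y|^2;|Y|>1\big]\le C\int\frac{(f_1-M_{1+s})^2}{M_1}+C\alpha .
\]
Taylor's formula in $L^2(1/M_1)$ gives
\[
f_1-M_{1+s}=-\EE Y_1\cdot\nabla M_1+\tfrac12\big(\EE[Y_1\otimes Y_1]-s\,\mathrm{Id}\big):D^2M_1+O(\EE|Y_1|^3).
\]
Here $|\EE Y_1|\le2\alpha$ because $\EE Y=0$, and the second term vanishes if $n=1$. The last integral is therefore at most $C(\alpha+\EE|Y_1|^\Lambda)^2\le C\alpha^2+C\EE|Y_1|^{2\Lambda}\le C\alpha$, as claimed.

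Since $E(t)=E_0+2nt$, this proves \eqref{res2} for $2nt\ge E_0$. Smaller times are covered by the monotonicity of $H$, and $k>2\Lambda$ by H\"older's inequality.

To see that the exponent is optimal, first take a bounded, compactly supported, centered $v_0$ with non-scalar covariance if $n\ge2$, or with nonzero third moment if $n=1$. At a suitable fixed frequency, the Fourier transforms of $f$ and of its matching Gaussian differ by at least $ct^{-\Lambda/2}$ for large $t$. Pinsker's inequality gives $H\ge ct^{-\Lambda}$. Next take
\begin{equation}\label{fat}
v_0(x)=c\,(2+|x|)^{-n-k}\log^{-2}(2+|x|),
\end{equation}
for which $m_k<\infty$. Fix $\theta>0$. Let $\pi_1$ and $\pi_2$ be the masses that $f$ and its matching Gaussian give to $\{|y|>t^\theta\}$. For large $t$ we have $\pi_1\ge\frac12\mathbb P(|Y|>t^\theta)\ge t^{-k/2-(k+1)\theta}$, while $\pi_2$ decays faster than any power. Hence $H\ge\pi_1\log(\pi_1/\pi_2)-\pi_1\ge\pi_1$. We have obtained the following.

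\begin{theorem}\label{linear}
For $p=1$ and $k\ge2$, estimate \eqref{res2} holds. There is a bounded admissible datum with $m_k<\infty$ for which no larger exponent is possible.
\end{theorem}

\section{R\'enyi entropy and the tail of the initial datum}\label{sec:tail}

We return to $p\ne1$. The function $\Omega(\ell)$ measures the part of the initial second moment which the bulk of the solution has not yet absorbed when its size is $\ell$. For $p>1$ it is
\[
\Omega(\ell)=\int_{|x|>\ell}|x|^2v_0 .
\]
For $p<1$, distant mass is absorbed as soon as the tail of the Barenblatt profile exceeds it. Accordingly we set, for $j\in\mathbb Z$,
\[
b_j=\int_{2^j\le|x|<2^{j+1}}v_0,\qquad\Omega(\ell)=\sum_{j:\ b_j>(\ell/2^j)^N}4^jb_j .
\]
In both cases $\Omega$ is nonincreasing and $\Omega\le E_0$.

For $p>1$ we recall the classical barrier for finite propagation. The function
\[
\frac{\Theta\,|x-x_0|^2}{r^2-2\lambda\Theta(t-t_0)}
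\]
is the pressure of an exact solution. Suppose that a solution $W$ vanishes in the ball $|x-x_0|\le r$ at time $t_0$, and that $P(W)\le\Theta$ in that ball during $[t_0,t_1]$. By comparison,
\begin{equation}\label{barrier}
W(x_0,t_1)=0\qquad\text{if }\ 2\lambda\Theta(t_1-t_0)<r^2 .
\end{equation}
If $W\le v$, then $P(W)\le Ct^{2/\lambda-1}$. Apply \eqref{barrier} on dyadic time intervals, after approximating $W_0$ from below by bounded data. It follows that the support of $W(t)$ lies within distance $C_0L_*(t)$ of the support of $W_0$.

\begin{lemma}\label{lower}
There is $\ell_0\ge1$ such that $\Omega(\ell_0L)\le CL^2\RH_p(v(t))$ for all $t\ge0$, and such that $\Omega(\ell_0)=0$ whenever $v_0\le2B$.
\end{lemma}

\begin{proof}
The last property holds for every large $\ell_0$. Since $\Omega\le E_0\le CL^2$, it suffices to prove that $\Omega(\ell_0L)\le CL^2F$.

Let $p>1$ and $\ell_0\ge2R+C_0$. Fix $t$, and let $W$ be the solution with datum $v_01_{\{|x|>\ell_0L(t)\}}$. Its second moment is nondecreasing, and $W(t)\le v(t)$ is supported in $|x|\ge2RL$. As $h\ge\frac38|y|^2u$ for $|y|\ge2R$, the claim follows.

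Let $p<1$. Choose a smooth $0\le\phi\le1$, supported in $1/2<|x|<4$ and equal to $1$ on $1\le|x|\le2$, with $|\Delta\phi|\le C\phi^p$; a high power of a cut-off function will do. With $\phi_j=\phi(\cdot/2^j)$, H\"older's inequality gives, as in \cite{HP},
\[
\Big|\frac d{dt}\Big(\int v\phi_j\Big)^{1-p}\Big|\le C2^{-j\lambda}.
\]
If $b_j>(\ell_0L/2^j)^N$, then $b_j^{1-p}>\ell_0^\lambda\,\lambda t\,2^{-j\lambda}$. For large $\ell_0$ we get $\int v\phi_j\ge b_j/2$, and also $\int B_{v}\phi_j\le C(L/2^j)^N\le b_j/8$. So $\int(v-2B_v)_+\phi_j\ge b_j/4$. Summing over these $j$ and using \eqref{hfd},
\[
\Omega(\ell_0L)\le C\int|x|^2(v-2B_v)_+\le CL^2F.\qedhere
\]
\end{proof}

The next two lemmas go in the opposite direction.

\begin{lemma}\label{tailpm}
Let $p>1$ and $\delta>0$. For large $\tau$,
\[
T_\delta:=\int_{q<-\delta}|y|^2u\le CL^{-2}\Omega(RL/2).
\]
\end{lemma}

\begin{proof}
Fix $t$ and $L=L(t)$, and let $W\le v$ have datum $v_01_{\{|x|\le RL/2\}}$. Choose $\theta\in(0,1)$ with $C_0\theta^{1/\lambda}\le R/2$. Then $W(\theta t)$ is supported in $|x|\le RL$. On $\{|x|\ge RL\}\times[\theta t,t]$, Lemma \ref{first} gives $P(W)\le P(v)=o(L^2/t)$. By \eqref{barrier}, $W(t)$ is supported in $|x|\le(R+o(1))L$. Hence $L^2T_\delta\le\int|x|^2(v-W)(t)$ for large $\tau$. On the other hand,
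\[
\frac d{ds}\int|x|^2(v-W)(s)=2n\int(v^p-W^p)(s)\le Cs^{2/\lambda-1}\int(v_0-W_0).
\]
Integrate over $(0,t)$, and use $L^2\int(v_0-W_0)\le C\Omega(RL/2)$.
\end{proof}

For $p<1$ we compare $v$ with the singular solution
\[
S(x,t)=\Big(\frac{2Npt}{|x|^2}\Big)^a\ge\mB(x,t),\qquad pS^{p-1}=\frac{|x|^2}{2Nt}.
\]
Its singularity is harmless, since $v$ is bounded at positive times. Quadratic weights are allowed in Kato's inequality, by a cut-off, because $|x|^2v$ and $v^p$ are integrable.

\begin{lemma}\label{tailfd}
Let $p<1$ and $0<s\le t$. Then
\[
\int|x|^2\big(v(t)-S(t+s)\big)_+\le C(t/s)^\sigma\,\Omega(cs^{1/\lambda}).
\]
\end{lemma}

\begin{proof}
Put $t_1=s/C_1$ and $\ell=t_1^{1/\lambda}$, with $C_1\ge1$ to be chosen. Let $v_0^\flat$ be the restriction of $v_0$ to the shells with $b_j\le(\ell/2^j)^N$. Let $W$ be the solution with datum $W_0=v_0^\flat+\mB(t_1)$. Then $\int_{|x|>r}W_0\le C(\ell/r)^N$ for all $r>0$. So \eqref{HP} with $r=|x|/2$ gives
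\[
W(x,t_1)\le C\ell^N|x|^{-2a}\le S(x,t_1+s)
\]
if $C_1$ is large. Also $W(t')\ge\mB(t'+t_1)$, so $pW^{p-1}\le C(\ell^2+|x|^2)/t_1$ for $t'\le t_1$. Kato's inequality and the concavity of $r\mapsto r^p$ give, on $(0,t_1)$,
\[
\frac d{dt'}\int(\ell^2+|x|^2)(v-W)_+\le2n\int(v^p-W^p)_+\le\frac C{t_1}\int(\ell^2+|x|^2)(v-W)_+ .
\]
The discarded shells have $2^j>\ell$, so the initial value of this integral is at most $C\Omega(\ell)$. Thus $J(t')=\int|x|^2(v(t')-S(t'+s))_+$ satisfies $J(t_1)\le C\Omega(\ell)$. For $t'\ge t_1$ the same argument gives
\[
J'\le2n\int pS^{p-1}(v-S)_+=\frac{\sigma J}{t'+s},
\]
and the lemma follows.
\end{proof}

\section{Lower bounds for the entropy production}\label{sec:prod}

We begin with the porous medium case. The first lemma says that entropy cannot accumulate at the free boundary unless its production is large.

\begin{lemma}\label{hardy}
Let $p>1$. There are $\theta,C>0$, depending only on $n$ and $p$, such that $\|P(u)-P(B)\|_\infty\le\delta\le r\le R^2/4$ implies
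\[
\int_{-\delta\le q\le r}h\le Cr^\theta(I+F).
\]
\end{lemma}

\begin{proof}
We may assume that $I<\infty$, so that $u^p\in W^{1,1}$. Let $G=\int_B^u(P(s)-q)\,ps^{p-1}ds$. Using $\nabla q=-y$, $\nabla u^p=u\nabla\psi-uy$ and $h=u\psi-u^p+B^p$, we find
\[
\nabla G=\psi\nabla u^p+y(u^p-B^p)=u\psi\nabla\psi-yh .
\]
On $\{q\ge-2\delta\}$, the definition of $G$ and \eqref{hpm} give
\[
0\le G\le C(q_++\delta)h,\qquad u\psi^2\le C(q_++\delta)h .
\]
Let $0<\theta\le1/2$ and $\xi=(q_++\delta)^{-\theta}\chi_\delta(q)$. Here $\chi_\delta$ is Lipschitz and nondecreasing, and equals $0$ for $q\le-2\delta$ and $1$ for $q\ge-\delta$. Testing the identity for $\nabla G$ with $\xi y$ gives
\[
\int\xi|y|^2h=\int\xi u\psi\,y\cdot\nabla\psi+\int G\,\nabla\cdot(\xi y).
\]
The first term on the right is at most $C\sqrt{IF}$, because $\xi^2u\psi^2\le Ch$. The derivative of $\chi_\delta$ contributes a nonpositive term to $\nabla\cdot(\xi y)$, so
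\[
\nabla\cdot(\xi y)\le n\xi+\frac{\theta\xi|y|^2}{q_++\delta}.
\]
The second term is therefore at most $CF+C\theta\int\xi|y|^2h$, with $C$ independent of $\theta$. For small $\theta$ we obtain $\int\xi|y|^2h\le C(I+F)$. Finally, $\xi|y|^2\ge cr^{-\theta}$ on $\{-\delta\le q\le r\}$.
\end{proof}

\begin{lemma}\label{coerpm}
Let $p>1$ and $0<\mu<\Lambda'$. For large $\tau$,
\begin{equation}\label{coer}
I\ge2\mu F-C|z|^2-CL^{-2}\Omega(cL).
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas \ref{first} and \ref{tailpm}, it is enough to find $\delta>0$ such that $\|P(u)-P(B)\|_\infty\le\delta$ implies $2\mu F\le I+\delta^{-1}(|z|^2+T_\delta)$. Suppose that there is none. Then there are $\delta\to0$ and a corresponding sequence of densities $u$, taken from normalized solutions, along which
\[
\|P(u)-P(B)\|_\infty\le\delta,\qquad I<2\mu F,\qquad|z|^2+T_\delta=o(F).
\]
In particular $\int_{q<-\delta}h\le CT_\delta=o(F)$, and so $F\to0$.

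On compact subsets of $\{q>0\}$ we have, uniformly,
\[
u=(1+o(1))B,\qquad 2h=(1+o(1))\psi^2\omega,\qquad u-B=(1+o(1))\psi\omega .
\]
Hence a subsequence of $\psi/\sqrt{2F}$ converges, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, to some $f$ with $\int B|\nabla f|^2\le\mu$. By Lemma \ref{hardy}, the layer $\{-\delta\le q\le r\}$ carries at most the fraction $Cr^\theta$ of $F$. Therefore $\|f\|=1$.

Let $\phi$ be continuous, with at most quadratic growth. By \eqref{hpm},
\[
\frac1{\sqrt F}\int_{q\le r}|\phi||u-B|\le C_\phi\Big(\int_{-\delta\le q\le r}\varpi\Big)^{1/2}+C_\phi\frac{T_\delta}{\sqrt F}.
\]
Letting $\delta\to0$ and then $r\to0$, we get $\int\phi(u-B)/\sqrt{2F}\to\langle\phi,f\rangle$. Thus $f$ is orthogonal to $\mV$ and to every $Q_i$. Now \eqref{gap2} gives $\mu\ge\Lambda'$, a contradiction.
\end{proof}

We turn to fast diffusion. Here $g=u/B-1$ may be unbounded above at all times, but it is always well controlled from below.

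\begin{lemma}\label{point}
Let $p<1$. There is $0<\eta<\min\{\eta_0,\lambda\}$ such that, with $\eps=e^{-\eta\tau}$ and for large $\tau$,
\begin{equation}\label{pt}
g\ge-\eps\ \text{ on }\R^n,\qquad L^nS(Ly,t)=(1+o(\eps))B(y)\ \text{ on }\{g>\eps\}.
\end{equation}
Moreover, uniformly for $\eps\le\delta\le1$,
\begin{equation}\label{Td}
U(\delta):=\int_{g>\delta}ABg\le CL^{-2}\delta^{-\sigma}\Omega(c\delta^{1/\lambda}L).
\end{equation}
\end{lemma}

\begin{proof}
We integrate the Aronson--B\'enilan inequality along paths, as in \cite{AuB}. The function $\pi=-P(v)>0$ satisfies
\[
\pi_t=(1-p)\pi\Delta\pi-|\nabla\pi|^2\le\sigma\pi/t-|\nabla\pi|^2 .
\]
So $\frac d{ds}[s^{-\sigma}\pi(X(s),s)]\le s^{-\sigma}|X'(s)|^2/4$ along any path $X$. By Lemma \ref{first}, there is $t_0=t_0(n,p)$ with $\pi(0,t_0)\le C$. Joining $(0,t_0)$ to $(x,t)$ with $X'(s)$ proportional to $s^\sigma x$, we obtain
\[
\pi(x,t)\le Ct^\sigma+\frac{|x|^2}{2\lambda t\,(1-(t_0/t)^{2/\lambda})}.
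\]
In the scaled variables this reads
\[
-P(u)\le C+\frac{(L/L_*)^\lambda}{1-(t_0/t)^{2/\lambda}}\,\frac{|y|^2}2,
\]
whereas $-P(B)=aA_0+|y|^2/2$ and $-P(L^nS(Ly,t))=(L/L_*)^\lambda|y|^2/2$. On $|y|\ge e^{\eta_0\tau/(4a)}$, both the negative part of $g$ and $|L^nS/B-1|$ are therefore exponentially small. On the complement, $|g|\le Ce^{-\eta_0\tau/2}$ by Lemma \ref{first}. This proves \eqref{pt} for small $\eta$, and shows that $|y|\ge1$ on $\{g>\eps\}$.

Take $s=c\delta t$ with $c$ small. On $\{g>\delta\}$ we have $L^nS(Ly,t+s)\le(1+\delta/2)B$, hence $u-L^nS(Ly,t+s)\ge Bg/2$. Now \eqref{Td} follows from Lemma \ref{tailfd}.
\end{proof}

\begin{lemma}\label{coerfd}
Let $p<1$. For large $\tau$,
\begin{equation}\label{coer2}
I\ge(2\Lambda-C\eps)F-CL^{-3\lambda}\int_{\ell_0}^L\ell^{3\lambda-3}\Omega(\ell)\,d\ell .
\end{equation}
If $p>p_c$ and $0<\mu<\Lambda'$, then \eqref{coer} also holds for large $\tau$.
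\end{lemma}

\begin{proof}
For $g\ge-1/2$, the formulas preceding \eqref{hfd} give
\begin{equation}\label{taylor}
|2h-\psi^2\omega|\le Ch\min\{1,|g|\},\qquad|u-B-\psi\omega|\le Ch/A .
\end{equation}
With $K=\int h\min\{1,|g|\}$, we deduce $2F-CK\le\|\psi\|^2\le CF$. Since $u-B$ annihilates $\mV$, we also get $\|\Pi\psi\|\le CF$. By \eqref{pt}, $I\ge(1-\eps)\int B|\nabla\psi|^2$. So \eqref{gap1} yields
\[
I\ge(2\Lambda-C\eps)F-CK .
\]
Splitting the integral $K$ at $g=2\eps$ and using Fubini's theorem, we have
\[
K\le2\eps F+C\int_\eps^1\delta\,U(\delta)\,d\delta .
\]
Insert \eqref{Td} and put $\ell=c\delta^{1/\lambda}L$. Since $2-\sigma=3-2/\lambda$, and $c\eps^{1/\lambda}L\ge\ell_0$ for large $\tau$, we obtain \eqref{coer2}.

If $p>p_c$, then \eqref{taylor} also gives
\[
|\langle\psi,Q_i\rangle-z_i|\le C\rho^{d-2}F+C\rho^{d-(N+2)/2}\|\psi\|=o(\sqrt F).
\]
By \eqref{gap2}, $I\ge(2\Lambda'-o(1))F-C|z|^2-CK$. Now use $K\le\delta F+CU(\delta)$ and \eqref{Td}, with a small fixed $\delta$.
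\end{proof}

When $p\le p_c$ and $\Lambda=1$, inequality \eqref{coer2} would lose a logarithm in \eqref{res1}. The next lemma avoids this loss.

\begin{lemma}\label{edge}
Let $p\le p_c$ and $\Lambda=1$, and put $\widetilde K=\int_{g>\eps}B^p\min\{g^3,g^p\}$. For large $\tau$ and $\tau_1$,
\[
I\ge(2-C\eps)F-C\widetilde K,\qquad\int_{\tau_1}^\infty e^{2\tau}\widetilde K\,d\tau\le C\RH_p(v_0).
\]
\end{lemma}

\begin{proof}
We have $u\ge(1-\eps)B+(u-2B)_+$. By \eqref{gap1} and \eqref{taylor},
\[
\int B|\nabla\psi|^2\ge2\int_{g\le1}h-C\eps F-C\widetilde K .
\]
Let $\Gamma=\int_0^u(s-2B)_+P'(s)\,ds$, so that $0\le\Gamma\le u^p1_{\{g>1\}}$. Integration by parts gives
\[
\int(u-2B)_+\,y\cdot\nabla P(u)=-n\int\Gamma+2\int(y\cdot\nabla B)\big(P(u)-P(2B)\big)_+\ge-C\int_{g>1}u^p,
\]
since $|y\cdot\nabla B|\le CB$ and $P<0$. Moreover $|\nabla\psi|^2\ge|y|^2+2y\cdot\nabla P(u)$. On $\{g>1\}$ we have $2h\le2aAu\le|y|^2(u-2B)+Cu^p$, because $u$ is bounded. Hence
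\[
\int(u-2B)_+|\nabla\psi|^2\ge2\int_{g>1}h-C\widetilde K,
\]
and the first claim follows.

For the second, fix $s=s(n,p)$ with $S(\cdot,s)\ge2B$. Put $\hat S=S(\cdot,t+s)$ and $w=v/\hat S$. For $r\ge1$,
\[
\partial_t(v-r\hat S)=\Delta(v^p-r^p\hat S^p)-(r-r^p)\hat S_t,\qquad|x|^2\hat S_t=2Npa\,\hat S^p .
\]
Kato's inequality gives
\[
\frac d{dt}\int|x|^2(v-r\hat S)_+\le\int_{w>r}\hat S^p\big[2n(w^p-r^p)-2Npa(r-r^p)\big].
\]
Average this against the probability measure $d\zeta(r)$ on $(1,\infty)$, where $\zeta(r)=(1-r^{p-1})^2$. The right-hand side becomes $\int_{w>1}\hat S^p\Psi(w)$, where $\Psi(1)=0$ and
\[
\Psi'(w)=2npw^{p-1}\zeta(w)-2Npa(w-w^p)\zeta'(w)=-2p(2N-n)w^{p-1}\zeta(w).
\]
By \eqref{3l}, $3\lambda>2$, that is, $2N>n$. So $\Psi(w)\le-c\min\{(w-1)^3,(w-1)^p\}$, and integration in time yields
\[
\int_0^\infty\!\!\int_{w>1}\hat S^p\min\{(w-1)^3,(w-1)^p\}\,dx\,dt\le C\int|x|^2(v_0-2B)_+\le CF(0)\le C\RH_p(v_0).
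\]
Since $s/t=o(\eps)$, \eqref{pt} shows that $L^n\hat S\ge B/2$ and $w-1\ge g/2$ on $\{g>\eps\}$. The inner integral is thus at least $cL^{2-\lambda}\widetilde K$, while $dt=\kappa L^\lambda d\tau\ge L^\lambda d\tau$.
\end{proof}

\section{Sharp decay for nonlinear diffusions}\label{sec:nl}

\begin{proposition}\label{upper}
Let $p\ne1$ and $0<\gamma\le\Lambda$. For all $t\ge0$,
\[
\RH_p(v(t))\le C\big(\RH_p(v_0)+D\big)e^{-2\gamma\tau},
\]
where
\begin{itemize}
\item[(a)] $D=\sup_{\ell\ge\ell_0}\ell^{2\gamma-2}\Omega(\ell)$, if $p>p_c$ or $\gamma<\Lambda$;
\item[(b)] $D=\int_{\ell_0}^\infty\ell^{2\Lambda-3}\Omega(\ell)\,d\ell$, if $p\le p_c$ and $\gamma=\Lambda\ne1$;
\item[(c)] $D=0$, if $p\le p_c$ and $\gamma=\Lambda=1$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\RH_p(v)$ is nonincreasing, it suffices to bound $F$ for $\tau\ge\tau_1$, with $\tau_1$ large but independent of $v_0$. Note that $F(\tau_1)\le C\RH_p(v_0)$.

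Let $p>p_c$. By Lemma \ref{first} and \eqref{coer}, there is $\mu>\Lambda$ such that, for large $\tau$,
\[
F'\le-2\mu F+C|z|^2+CDe^{-2\gamma\tau}.
\]
Put $Y(\tau)=\sup_{\tau_1\le s\le\tau}e^{2\gamma s}F(s)$. As $\gamma\le\Lambda$, Lemma \ref{modes} and Duhamel's formula give
\[
e^{\gamma\tau}|z(\tau)|\le C\sqrt{Y(\tau_1)}+Ce^{-\eta_1\tau_1}\sqrt{Y(\tau)}.
\]
As $\mu>\gamma$, integration of the inequality for $F$ then gives
\[
Y(\tau)\le CY(\tau_1)+CD+Ce^{-2\eta_1\tau_1}Y(\tau),
\]
with $C$ independent of $\tau_1$. For large $\tau_1$ the last term is absorbed.

Let $p\le p_c$. By Lemma \ref{first} and \eqref{coer2},
\[
F'\le-(2\Lambda-C\eps)F+Ce^{-3\lambda\tau}\int_{\ell_0}^{e^\tau}\ell^{3\lambda-3}\Omega(\ell)\,d\ell .
\]
The function $\eps$ is integrable in $\tau$. Gronwall's lemma, Fubini's theorem and \eqref{3l} give
\[
e^{2\Lambda\tau}F(\tau)\le CF(\tau_1)+C\int_{\ell_0}^{e^\tau}\ell^{2\Lambda-3}\Omega(\ell)\,d\ell,
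\]
which proves (a) and (b). For (c), use Lemma \ref{edge} in place of \eqref{coer2}.
\end{proof}

We now express $D$ in terms of the datum. Lemma \ref{lower} at $t=0$ shows that $\Omega(\ell)\le C\RH_p(v_0)$ for $\ell\ge\ell_0$. For $\gamma=\min\{1,\Lambda\}$ this gives $D\le C\RH_p(v_0)$ in all three cases. Hence \eqref{res1} holds, and so does \eqref{res2} whenever its exponent is at most $1$.

Next let $2<k<N$, $\gamma=\gamma(k)$ and $m_k^*=\sup_{r>0}r^k\int_{|x|>r}v_0\le m_k$. We claim that
\begin{equation}\label{dict}
\sup_{\ell>0}\ell^{2\gamma-2}\Omega(\ell)\asymp(m_k^*)^{2\gamma/k},\qquad\int_0^\infty\ell^{2\gamma-3}\Omega(\ell)\,d\ell\le Cm_k^{2\gamma/k}.
\end{equation}
For $p>1$ we have $2\gamma=k$, and \eqref{dict} follows from a dyadic decomposition and Fubini's theorem. For $p<1$ put $r_j=2^jb_j^{1/N}$. Then
\[
\Omega(\ell)=\sum_{r_j>\ell}4^jb_j,\qquad4^jb_j\,r_j^{2\gamma-2}=(2^{jk}b_j)^{2\gamma/k}.
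\]
Letting $\ell\uparrow r_j$ gives the lower bound for the supremum. Termwise integration gives the bound for the integral, because $2\gamma/k\ge1$. Finally, $b_j\le m_k^*2^{-jk}$, so $r_j>\ell$ forces $2^{j(N-k)}>\ell^N/m_k^*$. Summing a geometric series,
\[
\Omega(\ell)\le Cm_k^*\,(\ell^N/m_k^*)^{-\frac{k-2}{N-k}}=C(m_k^*)^{2\gamma/k}\ell^{2-2\gamma}.
\]
This proves \eqref{dict}.

If $1<\gamma(k)\le\Lambda$, Proposition \ref{upper} and \eqref{dict} give \eqref{res2}. In case (a) they also give the sufficiency of the tail condition in \eqref{res3}. If $\gamma(k)>\Lambda>1$, we apply \eqref{res2} to the order $k'<k$ with $\gamma(k')=\Lambda$, and use $m_{k'}^{1/k'}\le m_k^{1/k}$.

Conversely, suppose that $\RH_p(v(t))=O(E(t)^{-\gamma(k)})$ for some $2<k<N$. By Lemma \ref{lower} and $\Omega\le E_0$, the supremum in \eqref{dict} is finite, so $m_k^*<\infty$. Together with \eqref{CT} and Theorem \ref{linear} for $p=1$, this establishes our main result.

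\begin{theorem}\label{main}
Let $n\ge1$ and $p>n/(n+2)$, and let $v$ solve \eqref{eq} with an admissible datum.
\begin{itemize}
\item[(i)] Estimate \eqref{res1} holds for all $t\ge0$.
\item[(ii)] If $2\le k<N$ and $m_k<\infty$, estimate \eqref{res2} holds for all $t\ge0$.
\item[(iii)] Let $p\ne1$ and $2<k<N$. The condition $\int_{|x|>r}v_0=O(r^{-k})$ is necessary for $\RH_p(v(t))=O(E(t)^{-\gamma(k)})$. It is also sufficient if $\gamma(k)<\Lambda$, or if $\gamma(k)=\Lambda$ and $p>p_c$.
\end{itemize}
\end{theorem}

The exponents cannot be raised, even if the constants are allowed to depend on the datum. The case $k=2$ below concerns \eqref{res1}.

\begin{theorem}\label{opt}
Let $p>n/(n+2)$ and $2\le k<N$. There is a bounded admissible $v_0$ with $m_k<\infty$ such that
\[
\limsup_{t\to\infty}E(t)^{\gamma'}\RH_p(v(t))=\infty\qquad\text{for every }\gamma'>\min\{\gamma(k),\Lambda\}.
\]
\end{theorem}

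\begin{proof}
By Theorem \ref{linear} we may assume $p\ne1$. If $\gamma(k)\le\Lambda$, the datum \eqref{fat} works, by the necessity in Theorem \ref{main}(iii). It remains to find $v_0\le2B$ for which no exponent larger than $\Lambda$ is possible.

If $p>p_c$, let $Q=Q_1$. If $p\le p_c$, let $Q$ be the smooth radial solution of $\mL Q=\Lambda Q$ with $Q(0)=1$. Infinity is a regular singular point of this ordinary differential equation, and the indicial equation $(1-p)\nu(N+2-\nu)=2\Lambda$ has the double root $(N+2)/2$. So for every $p<1$, with $\langle y\rangle=1+|y|$,
\[
|Q|+\langle y\rangle|\nabla Q|+\langle y\rangle^2|\Delta Q|\le C_\nu\langle y\rangle^\nu\qquad\text{whenever }\ (N+2)/2<\nu<N .
\]
In all cases $Q\notin\mV$. Hence there is $\varphi\in C_c^\infty(\{B>0\})$ which annihilates $\mV$ and has $\int Q\varphi=1$. Let $v_0=B+\alpha\varphi$ with $\alpha>0$ small. Then $\Omega(\ell_0)=0$, and Proposition \ref{upper} gives
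\begin{equation}\label{small}
F\le C\alpha^2e^{-2\Lambda\tau}\qquad(\tau\ge0).
\end{equation}

If $p>1$, then $z_1(0)=\alpha$, and Lemma \ref{modes} gives $z_1\ge(\alpha-C\alpha^2)e^{-\Lambda\tau}$. Hence $F\ge c\alpha^2e^{-2\Lambda\tau}$ for large $\tau$.

Let $p<1$. By \eqref{FP} and \eqref{small}, $L^\lambda=(1+\lambda t)(1+O(\alpha^2))$. Compare $v$ with the Barenblatt solutions whose initial profiles are obtained from $B$ by replacing $A_0$ with $A_0\pm C\alpha$. This gives $\|g\|_\infty\le C\alpha$ at all times. By Lemma \ref{point} and $\Omega(\ell_0)=0$, we also have $\|g\|_\infty\le e^{-\eta\tau}$ for large $\tau$. Thus
\[
\|g\|_\infty\le C\sqrt\alpha\,e^{-\eta\tau/2}\qquad(\tau\ge0).
\]
Since $u\le2B$ and $\nu<N$, we may take $\phi=Q$ in \eqref{weak}. Put $Z=\int Q(u-B)$. Splitting the integrals at $|y|=r\ge c$ and using \eqref{hfd}, we find
\[
|Z'+\Lambda Z|\le C\int h\langle y\rangle^{\nu-2}\le C\big(r^{\nu-2}F+r^{\nu-N}\|g\|_\infty^2\big),\qquad|Z|\le C\big(r^{\nu-\frac{N+2}2}\sqrt F+r^{\nu-N}\big).
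\]
Choose $r^{N-2}=\|g\|_\infty^2/F$ in the first bound and $r^{N-2}=1/F$ in the second. With $\vartheta=(N-\nu)/(N-2)$, which is arbitrary in $(0,1/2)$, we get
\[
|Z'+\Lambda Z|\le C_\vartheta F^\vartheta\|g\|_\infty,\qquad|Z|\le C_\vartheta F^\vartheta .
\]
Fix $\vartheta>1/4$ with $\Lambda(1-2\vartheta)<\eta/2$. The first bound and \eqref{small} give $e^{\Lambda\tau}Z\ge\alpha-C\alpha^{2\vartheta+1/2}\ge\alpha/2$ for small $\alpha$. With this $\alpha$ fixed, the second bound gives $F\ge c_\vartheta e^{-\Lambda\tau/\vartheta}$ for every $\vartheta<1/2$.
\end{proof}

\section{Final remarks}

Theorems \ref{main} and \ref{opt} determine the range in which the rate $E^{-1}$ of \eqref{CT} holds for all admissible data: it is the range $\Lambda\ge1$. For $n\le2$ this is every $p>\bar p$. In higher dimensions it is
\[
p\ge1-\frac2{n+2\sqrt{n-1}}\quad(3\le n\le10),\qquad p\ge1-\frac3{2(n+2)}\quad(n\ge10).
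\]
The threshold lies strictly between $\bar p$ and $1-1/n$. So the rate $E^{-1}$ persists for some exponents at which the Gagliardo--Nirenberg inequality fails, but \eqref{CT} is false for $p$ close to $\bar p$ when $n\ge3$.

The entropy bounds also give rates in $L^1$. For large $\tau$, the pointwise bounds on $h$ in Section \ref{sec:FP} imply $\|u-B\|_1\le C\sqrt F$. For $p>1$ we have moreover $L/L_*=1+O(L^{-2})$. Thus, for the porous medium equation with $n\ge2$, every admissible datum with finite fourth moment satisfies
\[
\|v(t)-\mB(t)\|_1=O(t^{-2/\lambda}),
\]
which is the square of the rate $t^{-1/\lambda}$ that follows from \eqref{CT}.

Two points remain open. First, our constants are uniform in the datum but not explicit, so for $p\ge1-1/n$ the explicit bound \eqref{CT} is still preferable to \eqref{res1}; in that range the gain lies in \eqref{res2} and \eqref{res3}. Second, when $p\le p_c$ and $\gamma(k)=\Lambda>1$, we have shown that $m_k<\infty$ is sufficient for the rate $E^{-\Lambda}$ and that $m_k^*<\infty$ is necessary, but we have not identified the exact condition between the two.

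\end{document}
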